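\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathds{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\title[Restriction of Schr\"odinger eigenfunctions]{$L^q$ Estimates on the Restriction of Schr\"odinger Eigenfunctions with Fefferman--Phong potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study restrictions to submanifolds of spectral clusters and quasimodes of $H_V=-\Delta_g+V$ on a compact manifold of dimension $n\geq 3$. Blair and Park treated $V\in L^{n/2}$ in codimensions one and two, for part of the range of exponents. Huang, Wang, and Zhang reached all codimensions by adding the Kato condition. We prove the estimates of Burq, G\'erard, and Tzvetkov, and of Hu, in every codimension and for every $2\leq q<\infty$, for all $V\in L^{n/2}$ and, more generally, for potentials that are small at small scales in the Fefferman--Phong class $F_p$ with $p>\frac{n-1}{2}$. The exponent $\frac{n-1}{2}$ is optimal. Moreover, on each fixed submanifold the spectral clusters of $H_V$ and of $-\Delta_g$ obey the same bounds. We also obtain logarithmic improvements in all dimensions under nonpositive curvature.
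\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold without boundary, of dimension $n\geq 3$, and $\Sigma\subset M$ is a smooth compact embedded submanifold of dimension $1\leq k\leq n-1$, possibly with boundary. We ask how large the eigenfunctions of
\[
H_V=-\Delta_g+V(x)
\]
can be on $\Sigma$ when the real potential $V$ is as singular as scaling allows.

For $V\equiv 0$, the sharp $L^q(M)$ bounds on spectral clusters are due to Sogge \cite{So88}. On submanifolds, Burq, G\'erard, and Tzvetkov \cite{BGT} and Hu \cite{Hu} proved that, for $\la\geq 1$ and $q\geq2$,
\begin{equation}\label{BGT}
\|\one_{[\la,\la+1]}(\sqrt{H_0})\|_{L^2(M)\to L^q(\Sigma)}\leq C\la^{\delta(q,k)}(\log(2+\la))^{\nu(q,k)}.
\end{equation}
Here $\nu(q,k)=\frac12$ if $(q,k)=(2,n-2)$, $\nu(q,k)=0$ otherwise, and
\[
\delta(q,k)=\begin{cases}\frac{n-1}{4}-\frac{n-2}{2q}, & \text{if } k=n-1 \text{ and } 2\leq q\leq \frac{2n}{n-1},\\ \frac{n-1}{2}-\frac kq, & \text{otherwise.}\end{cases}
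\]

Sogge's bounds were extended to critically singular potentials by Blair, Sire, and Sogge \cite{BSS} and by Blair, Huang, Sire, and Sogge \cite{BHSS}. Blair and Park \cite{BP} (see also \cite{BP2}) then proved quasimode versions of \eqref{BGT} for $V\in L^{n/2}(M)$ and $k\in\{n-1,n-2\}$. Their exponents satisfy $q\leq \frac{2k}{n-3}$ and stay away from $2$ when $n\geq 5$, and some endpoints carry additional logarithms. The remaining exponents and the higher codimensions are posed as problems in \cite[\S 9]{BP}. Huang, Wang, and Zhang \cite{HWZ} treated eigenfunctions for all $k$ and $q$, assuming that $V\in L^{n/2}(M)$ also lies in the Kato class. Their bound has a possible logarithmic loss when $n\geq 5$, $k>\frac n2$, and $q<2.3$.

We dispense with the Kato condition, and we enlarge $L^{n/2}$ as well. For $1\leq p\leq \frac n2$ and $0<r\leq 1$, let
\[
[V]_r=\sup_{x\in M,\ 0<t\leq r}t^{2-\frac np}\|V\|_{L^p(B(x,t))},\qquad [V]_0=\lim_{r\searrow 0}[V]_r .
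\]
The \emph{Fefferman--Phong class} $F_p$ consists of the real $V$ with $[V]_1<\infty$. It grows as $p$ decreases. Every $V\in L^{n/2}(M)$ belongs to $F_p$ and has $[V]_0=0$. If $p<\frac n2$, then $F_p$ also contains $L^{n/2,\infty}(M)$, and it contains $d_g(x,Y)^{-2}$ for every Ahlfors regular set $Y$ of dimension less than $n-2p$.

If $p>1$ and $[V]_0$ is small, then $H_V$ is defined by its quadratic form on $H^1(M)$, is bounded below, and has discrete spectrum (see \S\ref{S:review}). We add a constant to $V$ so that $H_V\geq 0$. The eigenfunctions need not be continuous, so we define $u(x)$ as the limit of the averages of $u$ over $B(x,t)$ as $t\to0$. The existence of this limit almost everywhere on $\Sigma$ is part of each estimate below. The quasimode estimates involve the condition
\begin{equation}\label{Q}
n\in\{3,4\},\qquad\text{or}\qquad n\geq 5,\quad k\geq n-3,\quad q\leq \frac{2k}{n-4}.
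\end{equation}

\begin{theorem}\label{T:main}
Let $\frac{n-1}{2}<p\leq\frac n2$ and $2\leq q<\infty$. There is $\eta=\eta(M,g,\Sigma,p,q)>0$ such that, if $V\in F_p$ and $[V]_0<\eta$, then for $\la\geq 1$
\begin{equation}\label{cluster}
\|\one_{[\la,\la+1]}(\sqrt{H_V})\|_{L^2(M)\to L^q(\Sigma)}\leq C_V\la^{\delta(q,k)}(\log(2+\la))^{\nu(q,k)}.
\end{equation}
If \eqref{Q} holds, then also, for $u\in\mathrm{Dom}(H_V)$,
\begin{equation}\label{quasi}
\|u\|_{L^q(\Sigma)}\leq C_V\la^{\delta(q,k)-1}(\log(2+\la))^{\nu(q,k)}\|(H_V-(\la+i)^2)u\|_{L^2(M)}.
\end{equation}
In particular, these estimates hold for every real $V\in L^{n/2}(M)$.
\end{theorem}

This answers the questions in \cite[\S 9.1]{BP}. The ranges of the exponents cannot be enlarged.

\begin{theorem}\label{T:sharp}
\leavevmode
\begin{enumerate}
\item Let $1\leq k\leq n-2$ and $1\leq p\leq \frac{n-k}{2}$. On $\mathbb{T}^n$ there is $V\in F_p$, with $[V]_0=0$ and relative form bound zero, such that infinitely many eigenfunctions of $H_V$ are infinite at every point of a $k$-dimensional subtorus. Taking $k=1$, Theorem \ref{T:main} fails for every $p\leq\frac{n-1}{2}$.
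\item Theorem \ref{T:main} fails for $q=\infty$. If $p<\frac n2$, then $\eta$ cannot be chosen independently of $q$.
\item Condition \eqref{Q} is necessary for \eqref{quasi}, even when $V\equiv0$.
\end{enumerate}
\end{theorem}

For a particular $\Sigma$, the bound \eqref{BGT} can often be improved. Our next result says that the potential neither destroys nor creates such an improvement. Given a window $\ep(\la)$, let
\[
\cN_V(\la)=\|\one_{[\la,\la+\ep(\la)]}(\sqrt{H_V})\|_{L^2(M)\to L^q(\Sigma)}.
\]
We call $\Lambda:[1,\infty)\to(0,\infty)$ \emph{doubling} if there is $D$ such that $\Lambda(\mu)\leq D\Lambda(\la)$ whenever $\frac12\leq\frac\mu\la\leq 2$.

\begin{theorem}\label{T:equiv}
Let $\ep(\la)\equiv1$, $\frac{n-1}{2}<p\leq\frac n2$, and $2\leq q<\infty$, and let $\Lambda$ be doubling. There is $\eta=\eta(M,g,\Sigma,p,q,D)>0$ such that, if $V\in F_p$ and $[V]_0<\eta$, then
\begin{equation}\label{equiv}
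\sup_{\la\geq1}\frac{\cN_V(\la)}{\Lambda(\la)}<\infty\quad\text{if and only if}\quad\sup_{\la\geq1}\frac{\cN_0(\la)}{\Lambda(\la)}<\infty .
\end{equation}
If these suprema are finite and \eqref{Q} holds, then, for $\la\geq1$ and $u\in\mathrm{Dom}(H_V)$,
\begin{equation}\label{genquasi}
\|u\|_{L^q(\Sigma)}\leq C_V\frac{\Lambda(\la)}{\la\ep(\la)}\|(H_V-(\la+i\ep(\la))^2)u\|_{L^2(M)}.
\end{equation}
\end{theorem}

Theorem \ref{T:main} is immediate from this and \eqref{BGT}. As another example, suppose that $\Sigma$ is a hypersurface with definite second fundamental form and $2\leq q\leq\frac{2n}{n-1}$. Then by \cite{Hu,HT} the exponent in \eqref{cluster} and \eqref{quasi} improves to $\frac{n-1}{3}-\frac{2n-3}{3q}$. Likewise, the logarithm at $(q,k)=(2,n-2)$ can be dropped for $H_V$ exactly when it can be dropped in \eqref{BGT}. For the latter problem see Chen and Sogge \cite{CS} and Wang and Zhang \cite{WZ,WZ2}.

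The comparison persists for logarithmic windows.

\begin{theorem}\label{T:log}
Suppose that $(M,g)$ has nonpositive sectional curvatures and that
\begin{equation}\label{logcond}
k\leq n-2,\qquad\text{or}\qquad q>\frac{2n}{n-1},\qquad\text{or}\qquad p>\frac n2-\frac16.
\end{equation}
Then Theorem \ref{T:equiv} holds with $\ep(\la)=(\log(2+\la))^{-1}$.
\end{theorem}

Condition \eqref{logcond} is no restriction when $V\in L^{n/2}(M)$. Chen \cite{Chen} proved \eqref{chen} below for $V\equiv0$, so we obtain the following.

\begin{corollary}
Let $(M,g)$ have nonpositive sectional curvatures and let $\ep(\la)=(\log(2+\la))^{-1}$. Suppose that $k=n-1$ and $\frac{2n}{n-1}<q<\infty$, or that $k\leq n-2$ and $2<q<\infty$. If $p>\frac{n-1}{2}$, $V\in F_p$, and $[V]_0$ is sufficiently small, then
\begin{equation}\label{chen}
\cN_V(\la)\leq C_V\la^{\delta(q,k)}(\log(2+\la))^{-\frac12}.
\end{equation}
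\end{corollary}

For $V\in L^{n/2}(M)$, this was obtained in \cite{BP} when $n\in\{3,4\}$, with a bounded range of $q$ when $n=4$. Geodesic segments in negatively curved manifolds were treated in \cite{HWZ}, again under the Kato condition.

\subsection*{Outline of the work}
We follow the perturbative scheme of \cite{BSS,BHSS,BP} and use the resolvent formula of Bourgain, Shao, Sogge, and Yao \cite{BSSY}, but we work in weighted $L^2$ spaces. After a review in \S\ref{S:review}, we reduce Theorems \ref{T:equiv} and \ref{T:log} to three propositions in \S\ref{S:red}. The first, proved in \S\ref{S:weighted}, adapts the Euclidean weighted resolvent estimates of Chanillo and Sawyer \cite{ChS} and Chiarenza and Ruiz \cite{CR}; see also Ruiz and Vega \cite{RV}. The second, proved in \S\ref{S:mixed}, is the main step. The large values of $V$ live on a set of dimension $n-2p<1$, and we show that sources on such a set cannot focus on $\Sigma$ efficiently. This lets us sum over dyadic distances without loss, even when $q=2$. The third, proved in \S\ref{S:local}, concerns distances below $\la^{-1}$ and replaces the Kato condition. Theorem \ref{T:sharp} is proved in \S\ref{S:sharp}, and \S\ref{S:future} lists what remains open.

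\subsection*{Notation}
We write $P=\sqrt{-\Delta_g}$, $d=d_g(x,y)$, and $X=L^q(\Sigma)$, and we identify operators with their kernels. Unlabelled operator norms are those on $L^2(M)$. A weight is a nonnegative function. The letter $c$ denotes a small positive constant that may change from line to line. Constants implicit in $\lesssim$ are independent of $\la$, $V$, and $\eta$. We fix $0<\delta_0<\frac14$, much smaller than the injectivity radius. Except in \S\ref{S:sharp}, we assume $\frac{n-1}{2}<p\leq \frac n2$.

\section{Review of Riesz Potentials and Resolvent Kernels}\label{S:review}

\subsection{Riesz potentials}
Let $I_\beta=(-\Delta)^{-\beta/2}$ on $\mathbb{R}^n$. We use the Fefferman--Phong inequality \cite{F} in the following form.

\begin{theorem}[Theorem 1 in \cite{SW}]\label{T:FP}
If $0<\beta<n$ and $1<t<t_1\leq n/\beta$, then
\[
\|hI_\beta f\|_{L^t(\mathbb{R}^n)}\lesssim\Big(\sup_{x,\rho}\rho^{\beta-\frac n{t_1}}\|h\|_{L^{t_1}(B(x,\rho))}\Big)\|f\|_{L^t(\mathbb{R}^n)}.
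\]
\end{theorem}

In particular, $\int w|u|^2\lesssim[w]_1\|u\|_{H^1}^2$ for every weight $w$ on $M$. If $[V]_0<\eta$, then taking $V_1=|V|\one_{\{|V|>C_V\}}$ with $C_V$ large gives
\begin{equation}\label{split}
|V|\leq V_1+C_V,\qquad [V_1]_1\leq\eta .
\end{equation}
So $V$ has relative form bound $O(\eta)$, which justifies the definition of $H_V$.

For $r\leq\delta_0$, let $K_r$ be the operator with kernel $d^{2-n}\one_{\{d\leq r\}}$.

\begin{lemma}\label{L:K}
Suppose that $0<\theta<1$, $1<t<p/\theta$, and $t'<p/(1-\theta)$, or that $\theta=1$ and $1<t<p$. Then, uniformly in $r$,
\[
\|w^\theta K_rw^{1-\theta}\|_{L^t\to L^t}\lesssim[w]_r .
\]
\end{lemma}

\begin{proof}
By a covering argument we may restrict $w$ to a ball of radius $2r$ and work in coordinates. Write $I_2=I_{2\theta}I_{2-2\theta}$. Apply Theorem \ref{T:FP} to $w^\theta I_{2\theta}$ on $L^t$ with $t_1=p/\theta$ and, if $\theta<1$, to $w^{1-\theta}I_{2-2\theta}$ on $L^{t'}$ with $t_1=p/(1-\theta)$.
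\end{proof}

\subsection{Truncated resolvents}
Let
\[
U[\psi]=\la^{-1}\int_0^\infty\psi(t)e^{i\la t}\cos tP\,dt .
\]
The next lemma is a standard consequence of the Hadamard parametrix (cf.\ \cite{BSSY,BSS}).

\begin{lemma}\label{L:par}
Let $\psi$ range over a bounded subset of $C_0^\infty((-\delta_0,\delta_0))$. The kernel of $U[\psi]$ is an integrable function which is smooth off the diagonal, vanishes for $d\geq\delta_0$, and is bounded by $C_0d^{2-n}$ for $d\leq\la^{-1}$. For each $0<a\leq 1$, in the region $d\geq\frac{a}{2\la}$ it equals
\[
\la^{\frac{n-3}{2}}d^{-\frac{n-1}{2}}e^{i\la d}b(x,y),\qquad|\partial^\alpha_{x,y}b|\leq C_{\alpha,a}d^{-|\alpha|}.
\]
\end{lemma}

\begin{proof}
For fixed $\la$, the operator is pseudodifferential of order $-2$. With $\tilde\psi=-i\psi-\psi'/\la$, we have $U[\psi]=\int_0^\infty\tilde\psi(t)e^{i\la t}P^{-1}\sin tP\,dt$. For $0<t<\delta_0$, the kernel of $P^{-1}\sin tP$ is a finite sum of terms $\alpha_j(x,y)\chi_+^{j-\frac{n-1}{2}}(t^2-d^2)$, with $j\geq0$ and $\alpha_j$ smooth, plus a remainder that is as smooth as we please and vanishes for $t<d$ \cite[\S 17.4]{Ho}. The remainder is negligible. The $j$th term contributes
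\[
\alpha_j(x,y)\,d^{2j+2-n}\int_0^\infty\tilde\psi(ds)e^{i\la ds}\chi_+^{j-\frac{n-1}{2}}(s^2-1)\,\mathrm{d}s .
\]
Split this integral smoothly into the regions $s\leq3$ and $s\geq2$. The first piece is $e^{i\la d}$ times a symbol of order $\frac{n-3}{2}-j$ in $\la d$. The second contributes $O(d^{2-n})$ by absolute convergence, and it decays rapidly in $\la d$, with its derivatives, by integration by parts.
\end{proof}

For $\la^{-1}\lesssim\rho\leq4\delta_0$ we write $R=\la\rho$. We denote by $\cT_\rho$ the class of operators with kernels
\[
\la^{\frac{n-3}{2}}\rho^{-\frac{n-1}{2}}e^{i\la d}b(x,y),\qquad \mathrm{supp}\,b\subset\{\rho/4\leq d\leq\rho\},\quad|\partial^\alpha_{x,y}b|\leq C_\alpha\rho^{-|\alpha|}.
\]
Let $\beta_0\in C_0^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and let $r=a/\la$. Multiplying the kernel in Lemma \ref{L:par} by $\beta_0(d/r)$ and by $\beta_0(d/\rho)-\beta_0(2d/\rho)$, for $\rho=2r,4r,\dots$, we obtain
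\begin{equation}\label{dyadic}
U[\psi]=S+\sum_\rho T_\rho,\qquad|S(x,y)|\leq C_0K_r(x,y),\quad T_\rho\in\cT_\rho .
\end{equation}
The constant $C_0$ does not depend on $a$.

The mixed Hessian of $d$ has rank $n-1$. After rescaling, H\"ormander's $L^2$ oscillatory integral theorem \cite[\S2.1]{SoF} therefore gives
\begin{equation}\label{L2}
\|T_\rho\|\lesssim\rho/\la,\qquad T_\rho\in\cT_\rho .
\end{equation}
Since $|\nabla d|=1$, composition on either side with $D_\rho=\rho\la^{-1}(\Delta_g+\la^2)$ preserves $\cT_\rho$. Hence every $T_\rho\in \cT_\rho$ factors as
\begin{equation}\label{factor}
T_\rho=m_\rho(P)\tilde T_\rho m_\rho(P),\qquad m_\rho(P)=(1+D_\rho^2)^{-n},\quad\tilde T_\rho\in\cT_\rho .
\end{equation}

For long times we use the following consequence of B\'erard's parametrix (see \cite{Be}, \cite[\S3.6]{SoH}, and \cite[(3.25)]{BHSS}). If the curvatures are nonpositive and $\psi$ has bounded derivatives and support in $[\delta_0/2,c_0\log\la]$, then
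\begin{equation}\label{berard}
|U[\psi](x,y)|\lesssim\la^{\frac{n-3}{2}+Cc_0},
\end{equation}
where $C$ depends only on $(M,g)$.

\subsection{Spectral multipliers}
We recall that the kernel of $\one_{[\tau,\tau+1]}(P)$ is $O((1+\tau)^{n-1})$. We will use the following orthogonality lemma repeatedly.

\begin{lemma}\label{L:orth}
Let $\mathfrak m$ be a measure on $M$, $t\geq2$, and $0<h_0\leq1$. Suppose that $\|\one_I(P)\|_{L^2\to L^t(\mathfrak m)}\lesssim Ah_0^{1/2}$ for all intervals $I\subset[\la/2,2\la]$ of length at most $h_0$, and that $\sup_x\mathfrak m(B(x,\la^{-1}))^{1/t}\lesssim A\la^{-\frac{n-1}{2}}$. If $h_0\lesssim h\lesssim\la$ and
\begin{equation}\label{mult}
|m(\tau)|\lesssim(1+|\tau-\la|/h)^{-1}(1+\tau/\la)^{-n},\qquad\tau\geq0,
\end{equation}
then $\|m(P)\|_{L^2\to L^t(\mathfrak m)}\lesssim Ah^{1/2}$. This applies to $m_\rho$ with $h=\rho^{-1}$.
\end{lemma}

\begin{proof}
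Divide $[\la/2,2\la]$ into intervals of length $h_0$. By the Cauchy--Schwarz inequality, this range contributes at most $Ah_0^{1/2}(\sum_{j\geq0}(1+jh_0/h)^{-2})^{1/2}\lesssim Ah^{1/2}$. The Gaussian bound for the heat kernel at time $\tau^{-2}$ gives $\|\one_{[0,\tau]}(P)\|_{L^2\to L^t(\mathfrak m)}\lesssim A\la^{1/2}(\tau/\la)^{n/2}$ for $\tau\geq\la$. So the interval $[0,\la/2]$ and the intervals $[2^j\la,2^{j+1}\la]$, $j\geq1$, contribute $O((h/\la)A\la^{1/2})$ in total.
\end{proof}

\section{Preliminary Reductions for Theorems \ref{T:equiv} and \ref{T:log}}\label{S:red}

We prove the two theorems together. Write $\ep=\ep(\la)$. Let $t_*=1$ for Theorem \ref{T:equiv}, and let $t_*=c_0\log\la$ for Theorem \ref{T:log}, where $c_0=c_0(M,g,p,q)>0$ is small. Unless stated otherwise, $\eta$ is small and $\la\geq\la_0$, where $\la_0$ is large depending on $V$ and $\eta$. Set
\[
z=(\la+i\ep)^2,\qquad G_V=(H_V-z)^{-1},\qquad\cN_V^*(\la)=\sup_{\la/2\leq\mu\leq2\la}\cN_V(\mu),\qquad A=\ep^{-1/2}\cN_0^*(\la).
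\]

We first note that
\begin{equation}\label{lower}
A\gtrsim\la^{\frac{n-1}{2}-\frac kq}.
\end{equation}
Indeed, let $v(x)=\beta(P/\la)(x,x_0)$, where $x_0\in\Sigma$ and $\beta\in C_0^\infty((\frac12,2))$ is nonnegative and not identically zero. By the local Weyl law and Bernstein's inequality, $v(x_0)\approx\la^n$, $\|v\|_2\approx\la^{n/2}$, and $\|\nabla v\|_\infty\lesssim\la^{n+1}$. Thus $\la^{n-k/q}\lesssim\|v\|_X\lesssim A\la^{1/2}\|v\|_2$. By \eqref{lower}, Lemma \ref{L:orth} applies to $X$ with this $A$ and $h_0=\ep$.

As in \cite{BSSY}, $G_0=\frac{i\la}{\la+i\ep}U[e^{-\ep t}]$. Let $\chi_0\in C_0^\infty((-\delta_0,\delta_0))$ equal $1$ on $[-\delta_0/2,\delta_0/2]$. Insert the three cutoffs $\chi_0(t)$, $\chi_0(t/t_*)-\chi_0(t)$, and $1-\chi_0(t/t_*)$, and apply \eqref{dyadic} to the first. This gives
\[
G_0=S+T,\qquad T=\sum_\rho T_\rho+W_1(P)+W_2(P),
\]
where $W_1=0$ if $t_*=1$. The constant $a$ in $r=a/\la$ will be fixed in \S\ref{S:local}, depending only on $(M,g)$, $p$, and $q$. We write $K=K_r$ and $W=W_1+W_2$. Integration by parts in $t$ gives, for $\tau\geq0$ and all $N$,
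\begin{equation}\label{W}
\begin{gathered}
|W_1(\tau)|\lesssim\la^{-1}t_*(1+|\tau-\la|)^{-N},\qquad|W_2(\tau)|\lesssim(\la\ep)^{-1}(1+|\tau-\la|/\ep)^{-N},\\
|(\tau^2-z)W(\tau)|\lesssim(1+|\tau-\la|)^{-N}.
\end{gathered}
\end{equation}
For the last bound, note that $(\tau^2-z)W(\tau)$ is an integral involving only derivatives of $\chi_0$.

The operator $T$ has a smooth kernel, and so does
\[
E=T(-\Delta_g-z)=I-S(-\Delta_g-z).
\]
The second expression shows that $E(x,y)=0$ for $d>r$. The kernel of $T_\rho(-\Delta_g-z)$ is $O(\la^nR^{-\frac{n+1}{2}})$, and that of $W(P)(-\Delta_g-z)$ is $O(\la^{n-1})$. Hence
\begin{equation}\label{E}
|E(x,y)|\lesssim\la^n\one_{\{d\leq r\}},\qquad\|E\|_{L^2\to X}\lesssim\la^{\frac n2-\frac kq}.
\end{equation}

Call a weight $w$ \emph{admissible} if $w\leq w_1+\la\ep$ for some weight $w_1$ with $[w_1]_1\leq1$. By \eqref{split}, $\eta^{-1}|V|$ is admissible.

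\begin{proposition}\label{P:weighted}
If $w$ is admissible, then $\|w^{1/2}G_0w^{1/2}\|\lesssim1$ and
\begin{equation}\label{weightedV}
\|w^{1/2}G_V\|\lesssim(\la\ep)^{-1/2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{P:mixed}
We have $\|T\|_{L^2\to X}\lesssim A\la^{-1}\ep^{-1/2}$. If $w$ is admissible, then
\[
\|Tw^{1/2}\|_{L^2\to X}\lesssim A\la^{-1/2}.
\]
\end{proposition}

\begin{proposition}\label{P:local}
Let $\cE$ be the range of $\one_{[0,2\la]}(\sqrt{H_V})$. Suppose that $F\in\cE$, or that $F\in L^2(M)$ and \eqref{Q} holds. Then $u=G_VF$ satisfies
\[
\|K(|F|+|Vu|)\|_X\lesssim(\eta^{1/2}+\la^{-1/2})\la^{\frac{n-3}{2}-\frac kq}\ep^{-1/2}\|F\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T:equiv} and \ref{T:log}, assuming the propositions]
Let $u=G_VF$ and $f=F-Vu$. Then $f\in L^1(M)$ and $(-\Delta_g-z)u=f$, so
\begin{equation}\label{rep}
u=Eu+Sf,\qquad Eu=Tf .
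\end{equation}
By Propositions \ref{P:weighted} and \ref{P:mixed}, applied with $w=\eta^{-1}|V|$,
\begin{equation}\label{low}
\|EG_V-T\|_{L^2\to X}=\|TVG_V\|_{L^2\to X}\lesssim\eta A\la^{-1}\ep^{-1/2}.
\end{equation}

Now let $F$ be as in Proposition \ref{P:local}. Then $K|f|(x)<\infty$ for almost every $x\in\Sigma$. The average of $d_g(\cdot,y)^{2-n}$ over a ball centered at $x$ is $O(d_g(x,y)^{2-n})$. By dominated convergence, the averages of $u$ at such a point converge to $Eu(x)+Sf(x)$. So the restriction of $u$ exists, and by \eqref{lower}
\begin{equation}\label{high}
\|u-Eu\|_X\lesssim(\eta^{1/2}+\la^{-1/2})A\la^{-1}\ep^{-1/2}\|F\|_2 .
\end{equation}
Combining \eqref{low}, \eqref{high}, and the bound for $T$, we obtain
\begin{equation}\label{direct}
\|u\|_X\lesssim(\la\ep)^{-1}\cN_0^*(\la)\|(H_V-z)u\|_2 .
\end{equation}
If $u$ has spectrum in $[\la,\la+\ep]$, then $F\in\cE$ and $\|F\|_2\lesssim\la\ep\|u\|_2$. Hence $\cN_V(\la)\lesssim\cN_0^*(\la)$. This proves the ``if'' part of \eqref{equiv}, and also \eqref{genquasi}, for $\la\geq\la_0$. For $1\leq\la\leq\la_0$ we use \eqref{direct} at $\la_0$ and the spectral theorem.

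For the converse, let $\Pi=\one_{[\la/2,2\la]}(\sqrt{H_V})$. Summing over windows as in Lemma \ref{L:orth} gives $\|G_V\Pi\|_{L^2\to X}\lesssim(\la\ep)^{-1}\cN_V^*(\la)$. By \eqref{E} and \eqref{lower},
\[
\|EG_V(I-\Pi)\|_{L^2\to X}\lesssim\la^{\frac n2-\frac kq-2}\lesssim A\la^{-3/2}.
\]
Together with \eqref{low} and \eqref{high}, these bounds yield
\[
\la\ep\|T\|_{L^2\to X}\lesssim\cN_V^*(\la)+(\eta^{1/2}+\la^{-1/2})\cN_0^*(\la).
\]
Since $T=EG_0$, we may apply \eqref{high} with $V=0$ to conclude that
\[
\cN_0(\la)\leq C\cN_V^*(\la)+C(\eta^{1/2}+\la^{-1/2})\cN_0^*(\la),
\]
with $C$ independent of $V$ and $\eta$. Suppose that $\cN_V\leq C_V\Lambda$, and let $\omega(\la)=\sup_{1\leq\mu\leq\la}\cN_0(\mu)/\Lambda(\mu)$. Then $\omega(\la)=O(\la^N)$ with $N=n+\log_2D$. If $\eta$ is small and $\la_0$ is large, we get $\omega(\la)\leq C_V'+2^{-N-1}\omega(2\la)$ for all $\la\geq1$. Iterating gives $\omega\leq2C_V'$.
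\end{proof}

\section{Proof of Proposition \ref{P:weighted}}\label{S:weighted}

Let $w$ be a weight with $[w]_1\leq1$, and set
\[
\gamma=1-\frac{n-1}{2p}>0,\qquad\sigma(w)=\sup_x\la^{n-2}\int_{B(x,\la^{-1})}w\lesssim1 .
\]
We claim that, for $T_\rho\in\cT_\rho$,
\begin{equation}\label{CS}
\|w^{1/2}T_\rho w^{1/2}\|\lesssim\min\big(R^{-\gamma},\,\sigma(w)R^{\frac{n+1}{2}}\big).
\end{equation}
By Schur's test, $\|v^{1/2}T_\rho v^{1/2}\|\lesssim\la^{\frac{n-3}{2}}\rho^{-\frac{n-1}{2}}\sup_x\int_{B(x,\rho)}v$ for any weight $v$. Taking $v=w$ gives the second bound. Taking $v=w^p$ gives the bound $\la^{2p-2}R^{\frac{n+1}{2}-2p}$. Stein's interpolation theorem between this and \eqref{L2} gives
\[
\|w^{1/2}T_\rho w^{1/2}\|\lesssim(\la^{-2}R)^{1-\frac1p}\big(\la^{2p-2}R^{\frac{n+1}{2}-2p}\big)^{\frac1p}=R^{-\gamma},
\]
as claimed. Summing \eqref{CS} over dyadic $\rho$ gives $O(\sigma(w)^c)$.

If $\psi$ is as in \eqref{berard}, then $\|U[\psi]\|\lesssim\la^{-1}\log\la$. The same interpolation gives
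\begin{equation}\label{longw}
\|w^{1/2}U[\psi]w^{1/2}\|\lesssim\la^{-\gamma+Cc_0}\log\la\lesssim1
\end{equation}
when $c_0$ is small.

\begin{lemma}\label{L:wmult}
Let $[w]_1\leq1$, and let $m$ satisfy \eqref{mult}. Then
\[
\|w^{1/2}m(P)\|\lesssim\begin{cases}\sigma(w)^c(\la h)^{1/2},&\text{if }1\lesssim h\lesssim\la,\\(\la h)^{1/2},&\text{if }\ep\lesssim h\lesssim\la.\end{cases}
\]
\end{lemma}

\begin{proof}
Choose a real even $\chi\in C_0^\infty((-\delta_0,\delta_0))$ with $\hat\chi\geq0$ and $\hat\chi(0)>0$. For $t_1\geq1$,
\begin{equation}\label{pos}
\mathrm{Re}\,U[\chi(\cdot/t_1)]=\frac{t_1}{4\la}\sum_\pm\hat\chi(t_1(\la\pm P))\gtrsim\frac{t_1}{\la}\one_{[\la,\la+c/t_1]}(P).
\end{equation}
Take $t_1=1$ and use \eqref{dyadic}. The kernel of $\mathrm{Re}\,U[\chi]$ is $O(\la^{n-2})$, so Schur's test gives $\|w^{1/2}(\mathrm{Re}\,S)w^{1/2}\|\lesssim\sigma(w)$. With \eqref{CS}, this shows that $\|w^{1/2}\one_{[\la,\la+c]}(P)\|^2\lesssim\sigma(w)^c\la$.

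Next take $t_1=t_*$, and split the integral using $\chi_0$. By Lemma \ref{L:K} with $(\theta,t)=(\frac12,2)$, \eqref{CS}, and \eqref{longw}, the left side of \eqref{pos} has weighted norm $O(1)$. Hence $\|w^{1/2}\one_{[\la,\la+c/t_*]}(P)\|^2\lesssim\la\ep$.

Both estimates hold with $\la$ replaced by any $\mu\in[\la/2,2\la]$. Now apply Lemma \ref{L:orth} with $t=2$ and $d\mathfrak m=w\,dx$.
\end{proof}

We now prove the proposition. Suppose first that $[w]_1\leq1$. The terms $S$, $\sum T_\rho$, and $W_1(P)$ have weighted norm $O(1)$, by Lemma \ref{L:K}, \eqref{CS}, and \eqref{longw}. By \eqref{W}, $\la\ep W_2$ is a product of two multipliers satisfying \eqref{mult} with $h=\ep$, so Lemma \ref{L:wmult} handles $W_2(P)$. Thus $\|w^{1/2}G_0w^{1/2}\|\lesssim1$. Since $G_0-G_0^*=4i\la\ep\,G_0G_0^*$, it follows that
\[
\|w^{1/2}G_0\|+\|G_0w^{1/2}\|\lesssim(\la\ep)^{-1/2}.
\]
As $\|G_0\|\lesssim(\la\ep)^{-1}$, these bounds extend to all admissible weights.

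Finally, let $u=G_VF=G_0(F-Vu)$, and let $v=w+\eta^{-1}|V|$ with $w$ admissible. Then $v/2$ is admissible, and
\[
\|v^{1/2}u\|_2\lesssim(\la\ep)^{-1/2}\|F\|_2+\eta\|v^{1/2}u\|_2 .
\]
The last norm is finite because $u\in H^1(M)$, so it can be absorbed. This proves \eqref{weightedV}.

\section{Proof of Proposition \ref{P:mixed}}\label{S:mixed}

By \eqref{L2}, \eqref{factor}, and Lemma \ref{L:orth}, $\|T_\rho\|_{L^2\to X}\lesssim A\rho^{1/2}\la^{-1}$. By the last bound in \eqref{W}, $\la\ep W$ satisfies \eqref{mult} with $h=\ep$. Summing gives the first assertion, and hence also the second for the constant weight $\la\ep$.

So let $[w]_1\leq1$. Factoring $W_2$ as before, Lemmas \ref{L:orth} and \ref{L:wmult} give
\[
\|W_2(P)w^{1/2}\|_{L^2\to X}\lesssim(\la\ep)^{-1}\cdot A\ep^{1/2}\cdot(\la\ep)^{1/2}=A\la^{-1/2}.
\]
In the same way, \eqref{factor} gives, for every $T_\rho\in\cT_\rho$,
\begin{equation}\label{basic}
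\|T_\rho w^{1/2}\|_{L^2\to X}\lesssim A\rho^{-1/2}\cdot\frac\rho\la\cdot\sigma(w)^c\la^{1/2}\rho^{-1/2}=\sigma(w)^cA\la^{-1/2}.
\end{equation}
Summing this over $\rho$ would lose a factor $\log\la$. We shall improve it to the summable bound
\begin{equation}\label{gain}
\|T_\rho w^{1/2}\|_{L^2\to X}\lesssim(\rho^c+R^{-c})A\la^{-1/2}.
\end{equation}
The term $W_1$ is treated last.

\subsection{Codimension at least two}
For $0<\theta\lesssim1$, split
\begin{equation}\label{levels}
w'=w\one_{\{w\leq\theta\la^2\}},\qquad w''=w\one_{\{w>\theta\la^2\}}.
\end{equation}
Then $\sigma(w')\lesssim\theta$ and $\int_{B(x,\rho)}w''\leq(\theta\la^2)^{1-p}\rho^{n-2p}$. By the Cauchy--Schwarz inequality,
\[
|T_\rho(\sqrt{w''}\varphi)(x)|\lesssim\theta^{\frac{1-p}{2}}\la^{\frac{n-1}{2}-p}\rho^{\frac12-p}\|\varphi\|_{L^2(B(x,\rho))}.
\]
Since $q\geq2$, the $L^q(\Sigma)$ norm of the last factor is $O(\rho^{k/q}\|\varphi\|_2)$. Using \eqref{basic} for $w'$ and \eqref{lower} for $w''$, we get
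\[
\|T_\rho w^{1/2}\|_{L^2\to X}\lesssim\big(\theta^c+\theta^{\frac{1-p}{2}}R^{\frac12-p+\frac kq}\big)A\la^{-1/2}.
\]
If $k\leq n-2$, the exponent of $R$ is at most $\frac{n-1}{2}-p<0$. Taking $\theta$ to be a small negative power of $R$ proves \eqref{gain}.

\subsection{Hypersurfaces}
Let $k=n-1$. We need a second lower bound for $A$, which comes from a beam tangent to $\Sigma$ (cf.\ \cite{BGT}).

\begin{lemma}\label{L:beam}
If $k=n-1$, then $A\gtrsim\la^{1/6}$.
\end{lemma}

\begin{proof}
Take normal coordinates at an interior point of $\Sigma$ in which $\Sigma$ is tangent to $\{x_n=0\}$. Let $\rho=\la^{-1/3}$ and
\[
v=e^{i\la x_1}b(x_1/\rho,x_2/\rho^2,\dots,x_n/\rho^2),
\]
where $b\in C_0^\infty$ equals $1$ on the unit cube. Since $g^{ij}=\delta^{ij}+O(|x|^2)$ and $\la=\rho^{-3}$, the function $D_\rho v$ has the same form, with $b$ replaced by an element of a bounded subset of $C_0^\infty$. Iterating, $\|(1+D_\rho^2)^nv\|_2\lesssim\|v\|_2$. Lemma \ref{L:orth} gives $\|v\|_X\lesssim A\rho^{-1/2}\|v\|_2$. On the other hand, $x_n=O(|x|^2)$ on $\Sigma$, so $\|v\|_X\gtrsim\|v\|_{L^2(\Sigma)}\gtrsim\rho^{-1}\|v\|_2$.
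\end{proof}

Let $\kappa=\max(\rho^{1/2},R^{-c_1})$, where $0<c_1\leq\frac12$ will be chosen below. By \eqref{basic}, we may assume that $\kappa$ is smaller than any fixed constant. We may also replace $\Sigma$ by a small piece and work in Fermi coordinates, so that $\Sigma\subset\{x_n=0\}$ and $g_{nj}=\delta_{nj}$. We absorb the volume density into the amplitude. Let $f=w^{1/2}\varphi$ with $\|\varphi\|_2=1$. It suffices to consider two cases.

\emph{Tangential sources.} Suppose that $f$ is supported where $|y_n|\leq\kappa\rho$. The idea is to average the source in the normal direction. This hardly changes $T_\rho f$ on $\Sigma$, but it makes $\sigma(w)$ small.

Let $\ell=\la^{-1}\kappa^{-1/2}$. Since $R^{-1}\leq\kappa^2$, we have $\ell\leq\kappa\rho$. Put $f_t(y)=f(y-te_n)$ for $0\leq t\leq\ell$, so that
\[
\partial_tT_\rho f_t(x)=\int\partial_{y_n}T_\rho(x,y)f_t(y)\,dy .
\]
Taylor's formula for $d^2$ gives $d\,\partial_{y_n}d=y_n-x_n+e(x,y)$, where $e$ is smooth and $e=O(|x-y|^2)$. Hence, for $x\in\Sigma$,
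\[
\partial_{y_n}T_\rho(x,y)=\la\Big(\frac{y_n}{\rho}T^{(1)}(x,y)+\rho T^{(2)}(x,y)+R^{-1}T^{(3)}(x,y)\Big),\qquad T^{(j)}\in\cT_\rho .
\]
All three coefficients are $O(\kappa)$ on the support of $f_t$. Applying \eqref{basic} to the translates of $w$, we find that $\|\partial_tT_\rho f_t\|_X\lesssim\la\kappa A\la^{-1/2}$. So $\bar f=\ell^{-1}\int_0^\ell f_t\,dt$ satisfies
\[
\|T_\rho f-T_\rho\bar f\|_X\lesssim\kappa^{1/2}A\la^{-1/2}.
\]

By the Cauchy--Schwarz inequality, $\bar f=\bar w^{1/2}\bar\varphi$, where $\bar w$ is the corresponding average of $w$ and $\|\bar\varphi\|_2\lesssim1$. Minkowski's inequality gives $[\bar w]_1\lesssim1$. H\"older's inequality on a tube of radius $O(\la^{-1})$ and length $O(\ell)$ gives
\[
\sigma(\bar w)\lesssim\la^{n-2}(\la\ell)^{-1}(\la^{1-n}\ell)^{1-\frac1p}\ell^{\frac np-2}=(\la\ell)^{-2\gamma}=\kappa^\gamma .
\]
By \eqref{basic} for $\bar w$, we conclude that $\|T_\rho f\|_X\lesssim\kappa^cA\la^{-1/2}$.

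\emph{Transversal sources.} Suppose that $f$ is supported where $|y_n|>\kappa\rho$. Then we may multiply $T_\rho(x,y)$ by $1-\beta_0(y_n/\kappa\rho)$. Compose the resulting operator on the right with $(1+D_\rho^2)^n$, and call the result $T'$. Thus $T_\rho f=T'm_\rho(P)f$. The kernel of $T'$ has the same form as that of $T_\rho$, with an amplitude $b'$ that is supported where $|y_n|\geq\kappa\rho/2$ and satisfies $|\partial^\alpha b'|\lesssim\kappa^{-C}(\kappa\rho)^{-|\alpha|}$. Here and below, $C$ depends only on $n$. We claim that
\begin{equation}\label{trans}
\|T'\|_{L^2(M)\to L^2(\Sigma)}\lesssim\kappa^{-C}\rho^{1/2}\la^{-1}.
\end{equation}

For $x,\tilde x\in\Sigma$, the kernel of $T'T'^*$ is
\[
\la^{n-3}\rho^{1-n}\int e^{i\la(d_g(x,y)-d_g(\tilde x,y))}b'(x,y)\overline{b'(\tilde x,y)}\,dy .
\]
Change the first $n-1$ coordinates linearly so that $g_{ij}(x)=\delta_{ij}$, center them at $x$, and rescale by $\rho$. Denote the new variables by $\xi,\tilde\xi,\zeta$, in place of $x,\tilde x,y$. On the support of the amplitude, $\rho^{-1}d_g(x,y)=|\xi-\zeta|+O(\rho)$ in $C^\infty$, and likewise for $\tilde x$. The phase is $R\Phi$, where $|\partial_\zeta^\alpha\Phi|\lesssim|\xi-\tilde\xi|$ and
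\[
\nabla_\zeta\Phi=\frac{\zeta-\xi}{|\zeta-\xi|}-\frac{\zeta-\tilde\xi}{|\zeta-\tilde\xi|}+O(\rho|\xi-\tilde\xi|).
\]
The triangle with vertices $\xi,\tilde\xi,\zeta$ has base $|\xi-\tilde\xi|$ and height at least $|\zeta_n|\geq\kappa/2$, and its other two sides have length about $1$. So the sine of its angle at $\zeta$ is $\gtrsim\kappa|\xi-\tilde\xi|$. Since $\rho\leq\kappa^2$, it follows that $|\nabla_\zeta\Phi|\gtrsim\kappa|\xi-\tilde\xi|$. Integrating by parts $n$ times, we bound the kernel by
\[
\kappa^{-C}\la^{n-3}\rho\,(1+\la|x-\tilde x|)^{-n}.
\]
Schur's test on $\Sigma$ gives \eqref{trans}.

By \eqref{trans} and Lemma \ref{L:wmult}, $\|T_\rho f\|_{L^2(\Sigma)}\lesssim\kappa^{-C}\la^{-1/2}$. Since $\int_{B(x,\rho)}w\lesssim\rho^{n-2}$, we also have $\|T_\rho f\|_\infty\lesssim\la^{\frac{n-2}{2}}R^{-1/2}$. H\"older's inequality gives
\[
\|T_\rho f\|_X\lesssim\kappa^{-C}R^{-(\frac12-\frac1q)}\la^{\frac{n-1}{2}-\frac{n-1}{q}}\la^{-1/2}\lesssim\kappa^{-C}R^{-c_2}A\la^{-1/2}.
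\]
Here $c_2=\frac12-\frac1q$ if $q>2$, by \eqref{lower}, and $c_2=\frac16$ if $q=2$, by Lemma \ref{L:beam}. Choose $c_1$ so that $Cc_1\leq c_2/2$. The two cases together prove \eqref{gain}.

\subsection{Long times}
It remains to estimate $W_1$ in the setting of Theorem \ref{T:log}. By \eqref{W}, $\la t_*^{-1}W_1$ is a product of two multipliers satisfying \eqref{mult} with $h=1$. Hence
\begin{equation}\label{W1}
\|W_1(P)w^{1/2}\|_{L^2\to X}\lesssim t_*\sigma(w)^cA\la^{-1/2}.
\end{equation}

Suppose that $k\leq n-2$ or $p>\frac n2-\frac16$. By \eqref{lower} or Lemma \ref{L:beam}, we have $A\gtrsim\la^{\frac n2-p+c_3}$ for some $c_3>0$. Split $w$ as in \eqref{levels}. By \eqref{berard} and the Cauchy--Schwarz inequality,
\[
\|W_1(P)\sqrt{w''}\|_{L^2\to L^\infty}\lesssim\la^{\frac{n-3}{2}+Cc_0}(\theta\la^2)^{\frac{1-p}{2}}\lesssim\theta^{\frac{1-p}{2}}\la^{Cc_0-c_3}A\la^{-1/2}.
\]
By \eqref{W1}, $w'$ contributes $O(t_*\theta^cA\la^{-1/2})$. Both terms are $O(A\la^{-1/2})$ if $c_0$ is small and $\theta$ is a small negative power of $\la$.

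In the remaining case, $k=n-1$ and $q>q_0=\frac{2n}{n-1}$. By \eqref{BGT} and the proof of \eqref{W1}, and by \eqref{berard},
\[
\|W_1(P)w^{1/2}\|_{L^2\to L^{q_0}(\Sigma)}\lesssim t_*\la^{\frac{n-2}{2}-\frac k{q_0}},\qquad\|W_1(P)w^{1/2}\|_{L^2\to L^\infty}\lesssim\la^{\frac{n-2}{2}}\la^{-\frac12+Cc_0}.
\]
For small $c_0$, H\"older's inequality and \eqref{lower} again give $O(A\la^{-1/2})$. This proves Proposition \ref{P:mixed}.

\section{Proof of Proposition \ref{P:local}}\label{S:local}

Fix $s$ with $\frac{n-1}{2}<s<p$. Cover $M$ by balls $B_j$ of radius $r$ whose doubles have bounded overlap. For a weight $w$, define
\[
\|f\|_{Z(w)}=\Big(\sum_jr^2\Big(r^{-n}\int_{B_j}w^s|f|^{qs}\Big)^{1/s}\Big)^{1/q}.
\]
This norm increases with $w$. We regard $Z(w)$ and $L^2(w\,dx)$ as Banach spaces of functions on $\{w>0\}$.

\begin{lemma}\label{L:Z}
With constants independent of $r$, the map $f\mapsto K(wf)$ has norm $O([w]_r)$ on $L^2(w\,dx)$ and on $Z(w)$, and
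\begin{equation}\label{trace}
\|K(w|f|)\|_X\lesssim r^{k/q}[w]_r^{1-\frac1q}\|f\|_{Z(w)}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds are Lemma \ref{L:K} with $(\theta,t)=(\frac12,2)$ and $(\theta,t)=(\frac1q,qs)$. For the second we use that $K(wf)$ on $B_j$ depends only on $f$ on $2B_j$. For \eqref{trace}, let $t$ run over the numbers $2^{-l}r$, $l\geq0$. By H\"older's inequality,
\[
K(w|f|)(x)\lesssim\sum_tt^{2-n}\int_{B(x,t)}w|f|\lesssim[w]_r^{1-\frac1q}\sum_t\Big(t^{2s-n}\int_{B(x,t)}w^s|f|^{qs}\Big)^{\frac1{qs}}.
\]
The $L^{qs}(\Sigma\cap B_j)$ norm of the summand is at most a constant times $(t^{2s-n+k}\int_{2B_j}w^s|f|^{qs})^{\frac{1}{qs}}$. Since $2s>n-k$, the sum over $t$ converges geometrically. Now use H\"older's inequality on $\Sigma\cap B_j$ to pass to $L^q$, and sum over $j$.
\end{proof}

For $u\in L^2(M)$, let $u_j=(r^{-n}\int_{2B_j}|u|^2)^{1/2}$. By \eqref{E}, $|Eu|\lesssim u_j$ on $B_j$. Therefore
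\begin{equation}\label{EZ}
\|Eu\|_{Z(w)}^q\lesssim\sum_jh_j(w)u_j^q,\qquad h_j(w)=r^{2-\frac np}\|w\|_{L^p(B_j)}\leq[w]_r .
\end{equation}

\emph{Step 1: a Bernstein inequality for $H_V$.} Let $w=\la^2+|V|$, so that $[w]_r\lesssim a^2+\eta$. We claim that
\begin{equation}\label{bern}
\|v\|_{Z(w)}\lesssim\la^{n/2}\|v\|_2,\qquad v\in\cE .
\end{equation}
The operator $L=\la^{-2}(H_V-z)$ maps $\cE$ to itself with norm at most $6$. For linear maps $J$ from $\cE$ to functions on $M$, put
\[
\Psi(J)v=\la^2S(JLv)-S(VJv).
\]
Then $|\Psi(J)v|\lesssim K(w|JLv|+w|Jv|)$. By Lemma \ref{L:Z}, $\Psi$ has norm at most $C(a^2+\eta)$ on the space of bounded maps from $\cE$ to $L^2(w\,dx)$, and also on the space of bounded maps from $\cE$ to $Z(w)$. Here $C$ is independent of $a$. We now fix $a$, and take $\eta$ small, so that these norms are at most $\frac12$.

The inclusion $\iota:\cE\to L^2(w\,dx)$ is bounded, since $\cE$ is a finite-dimensional subspace of $H^1(M)$. By \eqref{rep}, it satisfies $\iota=E\iota+\Psi(\iota)$. So $\iota=\sum_{l\geq0}\Psi^l(E\iota)$. By \eqref{EZ}, $E$ maps $L^2$ to $Z(w)$ with norm $O(\la^{n/2})$. Thus the series also converges in the second space, and \eqref{bern} follows.

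\emph{Step 2: the smooth part.} Let $u=G_VF$ with $F\in L^2(M)$. We claim that
\begin{equation}\label{smooth}
\|Eu\|_{Z(|V|)}\lesssim\la^{\frac{n-3}{2}}\ep^{-1/2}\|F\|_2 .
\end{equation}
Each weight $r^{-2}\one_{2B_j}$ is a bounded multiple of an admissible weight. The same is true of $r^{-2}\sum_jh_j(|V|)\one_{2B_j}$. To see this, use \eqref{split}. The constant $C_V$ contributes $O(C_V)$ to this weight. The contribution of $V_1$ is $O(r^{-2})$ pointwise, and for $t\geq r$ its $L^p$ norm on $B(x,t)$ is $O(\|V_1\|_{L^p(B(x,5t))})$. So \eqref{weightedV} gives
\[
\sup_ju_j^2+\sum_jh_j(|V|)u_j^2\lesssim\la^{n-2}(\la\ep)^{-1}\|F\|_2^2 .
\]
Since $q\geq2$, \eqref{smooth} follows from \eqref{EZ}.

\emph{Step 3: conclusion.} By \eqref{rep}, $u=Eu+SF-S(Vu)$. By Lemma \ref{L:Z}, $SV$ has norm $O(\eta)$ on both $L^2(|V|\,dx)$ and $Z(|V|)$. Hence, almost everywhere on $\{V\neq0\}$,
\[
u=u'+u'',\qquad u'=\sum_{l\geq0}(-SV)^lEu,\quad u''=\sum_{l\geq0}(-SV)^lSF .
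\]
By \eqref{smooth} and \eqref{trace},
\[
\|K|Vu'|\|_X\lesssim\eta^{1/2}\la^{\frac{n-3}{2}-\frac kq}\ep^{-1/2}\|F\|_2 .
\]
It remains to prove that
\begin{equation}\label{rest}
\|K(|F|+|Vu''|)\|_X\lesssim\la^{\frac n2-2-\frac kq}\|F\|_2 .
\end{equation}
By the Neumann series for $u''$ and \eqref{trace}, this follows from
\begin{equation}\label{suff}
\la^{k/q}\|K|F|\|_X+\|K|F|\|_{Z(|V|)}\lesssim\la^{\frac n2-2}\|F\|_2 .
\end{equation}

If $F\in\cE$, then $K|F|\leq\la^{-2}K(w|F|)$ with $w=\la^2+|V|$. So \eqref{suff} follows from \eqref{bern} and Lemma \ref{L:Z}.

If $n\in\{3,4\}$ and $F\in L^2(M)$, we use $K|F|(x)\lesssim\sum_tt^{2-\frac n2}\|F\|_{L^2(B(x,t))}$, with $t$ as before. Suppose that $\mathfrak m$ is a measure on $B_j$ with $\mathfrak m(B(x,t))\lesssim(t/r)^\beta$ for some $\beta>0$. Then for $2\leq Q<\infty$,
\[
\|K|F|\|_{L^Q(\mathfrak m)}\lesssim\sum_tt^{2-\frac n2}(t/r)^{\beta/Q}\|F\|_{L^2(2B_j)}\lesssim r^{2-\frac n2}\|F\|_{L^2(2B_j)}.
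\]
Apply this to $r^{-k}$ times the volume measure of $\Sigma$, with $\beta=k$ and $Q=q$. Apply it also to $r^{2s-n}|V|^sdx$, with $\beta=n-2s$ and $Q=qs$. Summing over $j$ gives \eqref{suff}.

Finally, suppose that $n\geq5$ and \eqref{Q} holds. Here we prove \eqref{rest} directly. Since $p>2$, Lemma \ref{L:K} with $(\theta,t)=(1,2)$ gives $\|VS\|\lesssim\eta$. Therefore $\|Vu''\|_2\lesssim\|F\|_2$. The operator $I_2$ maps compactly supported $L^2$ functions into $H^2_{\mathrm{loc}}$, and under \eqref{Q} these have traces in $L^q_{\mathrm{loc}}$ on $k$-dimensional submanifolds. Rescaling each $B_j$ to unit size and summing, we get $\|K\|_{L^2\to X}\lesssim\la^{\frac n2-2-\frac kq}$. This proves \eqref{rest}, and with it Proposition \ref{P:local} and Theorems \ref{T:main}, \ref{T:equiv}, and \ref{T:log}.

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

We use a familiar type of unbounded eigenfunction (cf.\ \cite{BSS}), extended along a subtorus. For $m\geq2$, let $\phi>0$ be smooth on $\mathbb{T}^m\setminus\{0\}$ and equal to $\log\log(1/|y|)$ near $0$. Put $V=1+\Delta\phi/\phi$. Near $0$,
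\[
\Delta\phi=-\frac{m-2}{|y|^2\log(1/|y|)}-\frac1{|y|^2\log^2(1/|y|)}.
\]
Hence $V\in L^{m/2}(\mathbb{T}^m)$. The potential has relative form bound zero. For $m\geq3$ this follows from Hardy's inequality. For $m=2$ it follows from the Hardy inequality with weight $|y|^{-2}\log^{-2}(1/|y|)$, because $\phi\to\infty$ at $0$. Also $\phi\in H^1(\mathbb{T}^m)$, and $(-\Delta+V)\phi=\phi$ holds weakly, since a point has zero capacity.

For (1), take $m=n-k$ and regard $V$ as a function on $\mathbb{T}^n=\mathbb{T}^k\times\mathbb{T}^m$, where $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. Then
\[
\sup_xt^{m-n}\int_{B(x,t)}|V|^{m/2}\lesssim\sup_{y_0}\int_{|y-y_0|<t}|V|^{m/2}\,dy\to0\qquad\text{as }t\to0 .
\]
So $[V]_0=0$ for $p=\frac m2$, and by H\"older's inequality for all smaller $p$. For each $j\in\mathbb{N}$, the function $e^{ijx_1}\phi(y)$ is an eigenfunction with eigenvalue $j^2+1$. At every point of $\mathbb{T}^k\times\{0\}$, the modulus of its averages tends to infinity.

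For (2), take $m=n$ and let $0$ be an interior point of $\Sigma$. Then $V\in L^{n/2}(\mathbb{T}^n)$ and $\phi\notin L^\infty(\Sigma)$. Next take instead $\phi=|y|^{-\theta}$ near $0$, with $\theta>0$ small. Then $V=1-\theta(n-2-\theta)|y|^{-2}$ near $0$, so $[V]_0=O(\theta)$ when $p<\frac n2$. But $\phi\notin L^q(\Sigma)$ for $q\geq k/\theta$.

For (3), the estimate \eqref{quasi} with $V=0$ and $\la=1$ says that restriction maps $H^2(M)$ into $L^q(\Sigma)$. For $2\leq q<\infty$, this holds exactly when $2>\frac{n-k}{2}$ and $2-\frac n2\geq-\frac kq$, which is \eqref{Q}.

\section{Related future work}\label{S:future}

\subsection{Submanifolds of a fixed dimension}
The threshold $p=\frac{n-1}{2}$ in Theorem \ref{T:main} is forced by curves. For a fixed $k\geq2$, Theorem \ref{T:sharp} excludes only $p\leq\frac{n-k}{2}$, and we have not determined the optimal $p$.

\subsection{Large potentials}
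When $p<\frac n2$, the negative part of $V$ must be small, by Theorem \ref{T:sharp}. We do not know whether the smallness of $[V]_0$ can be dropped for nonnegative $V\in F_p$.

\subsection{Logarithmic windows}
We use \eqref{logcond} only to estimate $W_1$. We do not know whether Theorem \ref{T:log} holds for hypersurfaces when $q\leq\frac{2n}{n-1}$ and $\frac{n-1}{2}<p\leq\frac n2-\frac16$.

\end{document}
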